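\documentclass[oneside]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Qlbar}{{\overline{\mathbb Q}_\ell}}
\newcommand{\Flbar}{{\overline{\mathbb F}_\ell}}
\newcommand{\kbar}{{\bar k}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
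\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Frob}{\operatorname{Fr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\p}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[Symplectic and orthogonal representations]{Symplectic and orthogonal representations attached to simple abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple abelian variety $A$ over a number field gives rise to a compatible system of absolutely irreducible $\lambda$-adic representations. Fit\'e, Florit and Guitart showed that these are symplectic or orthogonal when $A$ is genuinely of $\GL_n$-type and the center of $\End^0(A_\kbar)$ is totally real. We determine, with no hypothesis on $A$ or $\lambda$, all the bilinear forms that they preserve up to scalars. The similitude characters come from a finite set of algebraic Hecke characters, and neither this set nor the signs of the forms depend on $\lambda$. The answer is the same modulo $\lambda$ for almost all $\lambda$. For $A$ genuinely of $\GL_n$-type, a form exists if and only if an explicit algebra containing $\End^0(A_\kbar)$ has totally real center, and its sign is read from the real invariants of that algebra. The main tool is a version of Faltings' isogeny theorem for twists by arbitrary characters. We end with symplectic and orthogonal examples of geometric Albert type IV in every possible degree.
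\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $k\subset\Qbar\subset\C$ and a simple abelian variety $A/k$. Then $D=\End^0(A)$ is a division algebra. Call its center $H$ and its Schur index $t$, put $n=2\dim(A)/(t[H:\Q])$, and choose an embedding $H\subset\Qbar$. By Faltings' theorem, each embedding $\iota:\Qbar\to\Qlbar$ determines an irreducible representation of degree $n$
$$
\varrho_\iota:G_k\to\GL(W_\iota),\qquad\text{where}\qquad V_\ell(A)\otimes_{H\otimes\Q_\ell,\iota}\Qlbar\simeq W_\iota^{\oplus t}.
$$
If $D$ splits at the prime $\lambda$ of $H$ induced by $\iota$, then $W_\iota$ has a model $W_\lambda(A)$ over $H_\lambda$. We ask which bilinear forms $\varrho_\iota$ preserves up to scalars.

For $H$ totally real, Chi and Banaszak, Gajda and Kraso\'n (\cite{Chi90}, \cite{BGK06}, \cite{BGK10}) produced such a form. It is alternating in Albert types I and II and symmetric in type III. Fit\'e, Florit and Guitart \cite{FFG24} went further for varieties \emph{genuinely of $\GL_n$-type}, those for which no simple factor of $A_\kbar$ is of $\GL_m$-type with $m<n$. The center $F$ of $\End^0(A_\kbar)$ is then a subfield of $H$. Assuming that $F$ is totally real, they construct a pairing on $W_\lambda(A)$ with similitude character $\varepsilon\chi_\ell$. Here $\chi_\ell$ is the cyclotomic character and $\varepsilon$ is a character of finite order, the nebentype. They determine its sign when $\End^0(A_\kbar)$ splits at the prime below $\lambda$. Related results are due to Florit and Pacetti \cite{FP24} for abelian $k$-varieties, and to Mudigonda \cite[Thm.~1.3]{Mud26} for geometrically simple varieties. In type IV the known pairings are hermitian (\cite{Chi91}, \cite{BKG21}).

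The purpose of this article is to answer the question for every $A$ and every $\iota$. Some of the forms that we find do not come from a polarization and endomorphisms of $A_\kbar$, and to describe them we need a larger algebra. Let $V=H_1(A(\C),\Q)$, let $J$ be the complex structure on $V_\R=\Lie(A_\C)$, and let $Z$ be the center of $\End^0(A_\kbar)$. The space $V_\R$ has one summand for each simple factor of $Z\otimes\R$. Call a summand \emph{definite} if $J$ acts on it as an element of $Z\otimes\R$. Let $J^\flat$ be $0$ on the definite summands and $J$ on the others, and set
\begin{equation}\label{eq:flat}
\End^\flat(A)=\{\varphi\in\End_\Q(V):\ \varphi J^\flat=J^\flat\varphi\}\ \supseteq\ \End^0(A_\kbar).
\end{equation}
Let $F^\flat$ be the center of $\End^\flat(A)$. When $F^\flat$ is a field, we call a real place $v$ of $F^\flat$ \emph{definite} if $J^\flat$ vanishes on $V\otimes_{F^\flat,v}\R$, and \emph{indefinite} otherwise.

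Let $K$ be the field of definition of the endomorphisms of $A_\kbar$. Let $x\mapsto x'$ be the Rosati involution of a polarization over $k$, extended $\Qbar$-linearly. Let $e\in H\otimes\Qbar$ be the idempotent attached to $H\subset\Qbar$, and put $R=e'\,(\End^0(A_K)\otimes\Qbar)\,e$.

\begin{theorem*}
Let $A$ be any simple abelian variety over $k$. There are a set $\cN(A)$ of at most $n^2$ algebraic Hecke characters of $k$, the \emph{nebentypes} of $A$, and a function $\sgn:\cN(A)\to\{\pm1\}$ with the following properties.
\begin{enumerate}[i)]
\item For every $\ell$, every $\iota$ and every character $\eta:G_k\to\Qlbar^\times$, a nonzero $G_k$-equivariant pairing
$$
W_\iota\times W_\iota\to\Qlbar(\eta)
$$
exists if and only if $\eta=\varepsilon_\iota\chi_\ell$ with $\varepsilon\in\cN(A)$. It is then non-degenerate and unique up to a scalar. It is symmetric if $\sgn(\varepsilon)=1$ and alternating if $\sgn(\varepsilon)=-1$. If $\varepsilon$ takes values in $H$ and $D$ splits at $\lambda$, it is defined on $W_\lambda(A)$.
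\item Either all nebentypes have finite order or none has, and the former holds if $k$ contains no CM field. Those of finite order factor through $\Gal(K/k)$. For a character $\varepsilon:\Gal(K/k)\to\Qbar^\times$ one has
$$
\frac{-1}{t\,[K:k]}\sum_{s\in\Gal(K/k)}\varepsilon(s)\Tr\big(x\mapsto{}^sx'\mid R\big)=
\begin{cases}\sgn(\varepsilon)&\text{if }\varepsilon\in\cN(A),\\0&\text{otherwise.}\end{cases}
$$
\item Suppose that $A$ is genuinely of $\GL_n$-type. Then $F^\flat$ is a subfield of $F$, and $\cN(A)\neq\emptyset$ if and only if $F^\flat$ is totally real. In that case there is a single nebentype $\varepsilon$. It takes values in $H$, and it has finite order if and only if $F$ is totally real. For any real place $v$ of $F^\flat$, let $\kappa_v$ be $1$ if $\End^\flat(A)$ splits at $v$ and $-1$ otherwise. Then
$$
\sgn(\varepsilon)=\begin{cases}-\kappa_v&\text{if $v$ is indefinite,}\\ \phantom{-}\kappa_v&\text{if $v$ is definite.}\end{cases}
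$$
\item For all large $\ell$ and every $\iota$, the reduction $\overline W_\iota$ of $W_\iota$ is irreducible. The similitude characters of its nonzero equivariant pairings are exactly the reductions of the $\varepsilon_\iota\chi_\ell$ with $\varepsilon\in\cN(A)$. These reductions are distinct, and the signs of the pairings are given by $\sgn$.
\end{enumerate}
\end{theorem*}

If $A$ is genuinely of $\GL_n$-type and $F$ is totally real, then $J^\flat=J$, so $\End^\flat(A)=\End^0(A_\kbar)$ and every place is indefinite. Part iii) then gives back the theorem of \cite{FFG24}, without the splitting condition in the determination of the sign. In general $F^\flat\subseteq F\subseteq H$. The earlier results ask that $H$ or $F$ be totally real, and the necessary and sufficient condition is that $F^\flat$ be so. By ii), the hypothesis on $F$ in \cite{FFG24} is necessary when $k$ contains no CM field. By \S\ref{section:examples}, it is not necessary in general.

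Part i) is predicted by the Mumford--Tate conjecture, which we neither assume nor prove. Compatibility of the $\varrho_\iota$ does not visibly suffice, since the standard representations of $\mathrm{Sp}_n$ and $\mathrm{SO}_n$ have the same formal character.

In \S\ref{section:motivic} we collect the results that we quote. The central step is in \S\ref{section:twists}. There we show that an isomorphism between two constituents of a Tate module, up to twist by any character, comes from Hodge theory. Hodge--Tate weights force the twist to be the Tate module of another abelian variety, at least after extending the base field, and Faltings' theorem applies to that variety. Twisting by a CM Hodge structure to obtain a new abelian variety is an idea of Deligne \cite[\S2.3]{Del79} (see also van Geemen \cite{vG01}). Vasiu \cite{Vas08} and Commelin \cite{Com19} combined it with Faltings' theorem in their work on the Mumford--Tate conjecture.

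In \S\ref{section:flat} we study the algebra \eqref{eq:flat}. As a by-product we show that $\End^\flat(A)\otimes\Q_\ell$ is the commutant of $\Gal(\kbar/K^{\ab})$ on $V_\ell(A)$. Parts i) and ii) are proved in \S\ref{section:nebentypes}. That section also covers the primes at which $D$ ramifies, by means of a single algebra with involution over a number field. Part iii) is proved in \S\ref{section:sign}, and part iv) in \S\ref{section:residual}, by a method of Serre \cite{Ser72}. In \S\ref{section:examples} we find all degrees and signs that occur, for varieties genuinely of $\GL_n$-type, with a nebentype of infinite order.

\textbf{Notation and terminology.} The letter $\iota$ always denotes an embedding $\Qbar\to\Qlbar$ for some prime $\ell$. For a $\Qbar$-vector space $W$ we put $W_\iota=W\otimes_\iota\Qlbar$. We write $\Frob_\p$ for an arithmetic Frobenius. An algebraic Hecke character $\xi$ of $k$ is a $\Qbar^\times$-valued character of the group of ideals prime to a modulus $\fm$, such that $\xi((x))=\prod_{\tau:k\to\Qbar}\tau(x)^{a_\tau}$ for $x\equiv1\bmod\fm$, with fixed integers $a_\tau$. We identify two of them if they agree at almost all primes. We write $\xi_\iota$ for the continuous character of $G_k$ with $\xi_\iota(\Frob_\p)=\iota(\xi(\p))$ for almost all $\p$. Abelian varieties are considered up to isogeny, and CM fields are totally imaginary.

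\section{Motivic Galois groups}\label{section:motivic}

Let $X$ be an abelian variety over a finitely generated subfield $k$ of $\C$. Put $V=V(X)=H_1(X(\C),\Q)$, and let $\varrho_\ell$ be the action of $G_k$ on $V_\ell(X)=V\otimes\Q_\ell$. The complex structure $J$ acts as $i$ on $V^{-1,0}\simeq\Lie(X_\C)$ and as $-i$ on $V^{0,-1}$.

Let $\bM=\bM(X)\subset\GL(V)$ be the Mumford--Tate group. It is connected and reductive, it contains the homotheties, and its commutant is $\End^0(X_\C)$. The group $\bM_\C$ is generated by the $\Aut(\C)$-conjugates of the Hodge cocharacter. By a \emph{tensor space} we mean $T=V^{\otimes a}\otimes(V^\vee)^{\otimes b}$. Its subspace of Hodge classes of type $(0,0)$ is $T^{\bM}$. For these facts see \cite[\S3]{Del82}.

\begin{theorem}[Faltings, Zarhin; \cite{Fal83}, \cite{FW84}, \cite{Zar85}]\label{thm:faltings}
The $G_k$-module $V_\ell(X)$ is semisimple, and $\Hom(X,Y)\otimes\Q_\ell=\Hom_{G_k}(V_\ell(X),V_\ell(Y))$ for every abelian variety $Y/k$. If $k$ is a number field and $\ell$ is large, then $X[\ell]$ is semisimple with commutant $\End(X)/\ell$.
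\end{theorem}

\begin{theorem}[Deligne; {\cite[Prop.~2.9, Thm.~2.11]{Del82}}]\label{thm:deligne}
For every tensor space $T$, the $\Q$-subspace $T^{\bM}$ of $T\otimes\Q_\ell$ is stable under $G_k$. The action of $G_k$ on $T^\bM$ has open kernel and does not depend on $\ell$.
\end{theorem}

From now on $k$ is a number field. The \emph{motivic Galois group} $\bG=\bG(X)$ is the $\Q$-subgroup of $\GL(V)$ fixing $(T^\bM)^{G_k}$ for all $T$. We will see that $\varrho_\ell$ takes values in $\bG(\Q_\ell)$, so that a character $\mu$ of $\bG_\Qbar$ gives characters $\mu_\iota=\iota(\mu)\circ\varrho_\ell$ of $G_k$. We call $\mu$ \emph{Hecke} if there is an algebraic Hecke character $\xi$ with $\mu_\iota=\xi_\iota$ for all $\iota$. The next lemma is standard.

\begin{lemma}\label{lemma:G}
\begin{enumerate}[i)]
\item The identity component of $\bG$ is $\bM$, and $\bG_{\Q_\ell}=\bM_{\Q_\ell}\cdot\varrho_\ell(G_k)$ for every $\ell$. The commutant of $\bG$ is $\End^0(X)$.
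\item A character of $\bG_\Qbar$ that is trivial on $\bM$ is Hecke, of finite order.
\end{enumerate}
\end{lemma}

\begin{proof}
A reductive subgroup of $\GL(V)$ is the fixer of its invariants in the tensor spaces \cite[Prop.~3.1]{Del82}, and finitely many invariants suffice. So by Theorem~\ref{thm:deligne}, $\varrho_\ell(G_k)$ normalizes $\bM_{\Q_\ell}$ and an open subgroup of $G_k$ maps into it. Hence $\bM_{\Q_\ell}\cdot\varrho_\ell(G_k)$ is a reductive group with identity component $\bM_{\Q_\ell}$. Its invariants in $T\otimes\Q_\ell$ are $(T^\bM)^{G_k}\otimes\Q_\ell$, so it equals $\bG_{\Q_\ell}$. Taking $T=\End(V)$ gives the commutant.

A character as in ii) is afforded by a line in some $T\otimes\Qbar$, and this line lies in $T^\bM\otimes\Qbar$. By Theorem~\ref{thm:deligne}, $G_k$ acts on it by a character of finite order which is independent of $\ell$.
\end{proof}

The Riemann form $\langle\,,\rangle$ of a polarization over $k$ is preserved up to scalars by $\bM$ and by $G_k$, hence by $\bG$. We denote the similitude character of $\bG$ by $\chi$, so that $\chi_\iota=\chi_\ell$.

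A \emph{constituent} of $X$ is an irreducible $\bG_\Qbar$-submodule $W$ of $V_\Qbar$. Equivalently, it is the image of a primitive idempotent of $\End^0(X)\otimes\Qbar$. By Theorem~\ref{thm:faltings}, every $W_\iota$ is then an irreducible $G_k$-module. For $\gamma\in G_\Q$, the space $\gamma(W)\subset V_\Qbar$ is again a constituent, and we set
$$
p_W(\gamma)=\dim_\C\,(\gamma(W)\otimes\C)^{-1,0}.
$$

We will also need CM abelian varieties over $k$ itself.

\begin{theorem}[Casselman; {\cite[Thm.~6]{Shi71}}]\label{thm:casselman}
Let $E$ be a CM field and $\Phi\subset\Hom(E,\Qbar)$ a CM type stable under $G_k$. There are a CM field $E'\supseteq E$ and an abelian variety $C/k$ with complex multiplication by $E'$ defined over $k$, whose type is induced from $\Phi$. For $E'\subset\Qbar$, the characters of $G_k$ on the lines $V(C)\otimes_{E',\iota}\Qlbar$ are the $\xi_\iota$ for one algebraic Hecke character $\xi$.
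\end{theorem}

Indeed, $k$ contains the reflex field of $\Phi$, so by \cite{Wei56} the reflex norm is the infinity type of an algebraic Hecke character of $k$. This character takes values in a CM field $E'\supseteq E$, and Casselman's theorem attaches $C$ to it.

\section{Twists by Hecke characters}\label{section:twists}

In this section $X$ is any abelian variety over $k$.

\begin{theorem}\label{thm:twist}
Let $W_1,W_2$ be constituents of $X$ of dimension $n$. Suppose that for one $\iota$ there are a character $\eta:G_k\to\Qlbar^\times$ and an isomorphism of $G_k$-modules $f:W_{2,\iota}\otimes\eta\to W_{1,\iota}$. Then:
\begin{enumerate}[i)]
\item There is a unique character $\mu$ of $\bG_\Qbar$ with $\mu_\iota=\eta$ and $W_1\simeq W_2\otimes\mu$. The group $\bG$ acts on $f\in\Hom(W_2,W_1)_\iota$ through $\mu$.
\item The character $\mu$ is Hecke.
\item The function $p_{W_1}-p_{W_2}$ takes values in $\{0,\pm n\}$. It vanishes identically if and only if $\mu$ is trivial on $\bM$, and also if and only if $\eta$ has finite order. This is the case if $k$ contains no CM field.
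\end{enumerate}
\end{theorem}

The center of each simple factor of $\End^0(X)$ is totally real or CM, and a central simple algebra over a number field is split by a cyclotomic extension. So we may choose a CM field $E\subset\Qbar$, Galois over $\Q$, such that $\End^0(X)\otimes E$ is a product of matrix algebras over $E$. Up to isomorphism, $W_j$ is the image of an idempotent $e_j\in\End^0(X)\otimes E$. The abelian variety $X_j=e_j(X\otimes E)$ and its $E$-action are defined over $k$, and $W_j=V(X_j)\otimes_E\Qbar$.

The function $p_j=p_{W_j}$ factors through $\Gamma=\Gal(E/\Q)$. Its value at $\gamma$ is the dimension of the subspace of $\Lie(X_j)\otimes_k\Qbar$ on which $E$ acts through $\gamma$. Therefore, if $c\in\Gamma$ is complex conjugation,
\begin{equation}\label{eq:p}
p_j(c\gamma)=n-p_j(\gamma),\qquad p_j(s\gamma)=p_j(\gamma)\quad\text{for }s\in G_k.
\end{equation}

\begin{lemma}\label{lemma:HT}
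The function $m=(p_1-p_2)/n$ takes values in $\{0,\pm1\}$. It is zero if $\eta$ has finite order.
\end{lemma}

\begin{proof}
Let $\gamma\in G_\Q$ and put $\tau=\iota\circ\gamma^{-1}$. Choose a finite extension $L\subset\Qlbar$ of $\Q_\ell$ containing $\tau(k)$ and $\iota(E)$, and restrict along the map $G_L\to G_k$ defined by $\tau$. The Hodge--Tate decomposition (\cite{Tat67}, \cite{Fon82}) is functorial. It shows that $V_\ell(X_j)$ has weights $0$ and $1$, and that the part of weight $1$ of $V_\ell(X_j)\otimes\C_\ell$ is $\Lie(X_j)\otimes_{k,\tau}\C_\ell(1)$. In this last space, the subspace on which $E$ acts through $\iota=\tau\gamma$ has dimension $p_j(\gamma)$. Hence $W_{j,\iota}$ has weight $1$ with multiplicity $p_j(\gamma)$, and $\det W_{j,\iota}$ has weight $p_j(\gamma)$.

The character $\eta$ occurs in $\Hom(W_{2,\iota},W_{1,\iota})$, so it is Hodge--Tate, with an integer weight. Since $\eta^n=\det W_{1,\iota}/\det W_{2,\iota}$, that weight is $m(\gamma)$. As $0\le p_j\le n$, the lemma follows.
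\end{proof}

\begin{lemma}\label{lemma:U}
If $m\neq0$, then $k$ contains a CM field. In that case, after enlarging $E$, there are abelian varieties $C_1,C_2$ over $k$ with complex multiplication by $E$ over $k$, such that the $\gamma$-component of
$$
U=\Hom_E(V(C_2),V(C_1))
$$
has Hodge type $(-m(\gamma),m(\gamma))$ for every $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Let $\Gamma_k$ be the image of $G_k$ in $\Gamma$. By \eqref{eq:p}, $m$ is left $\Gamma_k$-invariant and $m(c\gamma)=-m(\gamma)$. As $m\ne0$, we get $c\notin\Gamma_k$, so $k\cap E$ is a CM field. Since $c$ is central, it acts freely on $\Gamma_k\backslash\Gamma$, and there is a $\Gamma_k$-stable CM type $\Phi_0\subset\Gamma$. The sets
$$
\Phi_1=m^{-1}(1)\cup(\Phi_0\cap m^{-1}(0)),\qquad\Phi_2=m^{-1}(-1)\cup(\Phi_0\cap m^{-1}(0))
$$
are $\Gamma_k$-stable CM types, and the difference of their indicator functions is $m$. Apply Theorem~\ref{thm:casselman} to both. Then replace $E$ by a Galois CM field containing the two resulting fields, and extend the coefficients of $X_j$ and $C_j$ accordingly. This does not change $W_j$, and it replaces $m$ and $\Phi_j$ by their pullbacks.
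\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
If $m\ne0$, take $U$ as in Lemma~\ref{lemma:U} and put $Y=X\times C_1\times C_2$. If $m=0$, take the trivial Hodge structure $U=E$ and put $Y=X$. The projections $\bM(Y)\to\bM$ and $\bG(Y)\to\bG$ are surjective. Let $u$ be the character of $\bG(Y)_\Qbar$ on $U\otimes_E\Qbar$. It is Hecke by Theorem~\ref{thm:casselman}.

Since $p_1-p_2=nm$, every component of the $E$-line
$$
{\det}_EV(X_1)\otimes_E{\det}_EV(X_2)^{-1}\otimes_EU^{\otimes-n}
$$
has type $(0,0)$. By Theorem~\ref{thm:deligne}, $G_k$ acts on it through a finite group. Thus $(\eta/u_\iota)^n$ has finite order, and $\eta=u_\iota$ on an open subgroup of $G_k$.

Next consider $V'=V(X_2)\otimes_EU$. We claim that its only Hodge types are $(-1,0)$ and $(0,-1)$. This is clear on the $\gamma$-component if $m(\gamma)=0$. If $m(\gamma)=1$, then $p_2(\gamma)=0$, so the $\gamma$-component of $V(X_2)$ has pure type $(0,-1)$ and that of $V'$ has type $(-1,0)$. The case $m(\gamma)=-1$ is symmetric. Moreover $V'$ is polarizable, being a summand of a tensor product of polarizable Hodge structures. By Riemann's theorem, $V'\simeq V(X')$ for a complex abelian variety $X'$ with an action of $E$.

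Choose a finitely generated field $k'\subset\C$ containing $k$, over which $X'$, its $E$-action and all homomorphisms $X'\to X_{1,\C}$ are defined. Enlarge it so that $\eta=u_\iota$ on $G_{k'}$. The isomorphism $V'\simeq V(X')$ is a Hodge class, so by Theorem~\ref{thm:deligne} we may also assume that it is $G_{k'}$-equivariant. Then $f$ is a $G_{k'}$-equivariant map
$$
V(X')\otimes_{E,\iota}\Qlbar\longrightarrow V(X_1)\otimes_{E,\iota}\Qlbar.
$$
By Theorem~\ref{thm:faltings} over $k'$, it is a $\Qlbar$-linear combination of maps induced by $E$-linear homomorphisms $X'\to X_1$. These are morphisms of Hodge structures $V(X_2)\otimes_EU\to V(X_1)$, so they commute with $\bM(Y)$. In other words, $\bM(Y)$ acts on $f\in\Hom(W_2,W_1)_\iota$ through $u$.

The line spanned by $f$ is therefore stable under $\bM$. It is also stable under $G_k$, which acts through $\eta$. By Lemma~\ref{lemma:G}, it is stable under $\bG$. The resulting character of $\bG_{\Qlbar}$ comes, via $\iota$, from a character $\mu$ of $\bG_\Qbar$, because characters do not change under extension of algebraically closed fields. We have $\mu_\iota=\eta$. The modules $W_1$ and $W_2\otimes\mu$ are isomorphic because they become so over $\Qlbar$. Any other character with these two properties also acts on the line of $f$, by Schur's lemma, and so equals $\mu$. This proves i).

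The character $\mu/u$ of $\bG(Y)_\Qbar$ is trivial on $\bM(Y)$, so ii) follows from Lemma~\ref{lemma:G}. If $m=0$, then $u=1$ and $\mu$ is trivial on $\bM$. This implies that $\eta$ has finite order, which in turn implies $m=0$ by Lemma~\ref{lemma:HT}. The rest of iii) is contained in Lemmas~\ref{lemma:HT} and~\ref{lemma:U}.
\end{proof}

\section{Partially holomorphic endomorphisms}\label{section:flat}

The definitions of $Z$, $J^\flat$ and $\End^\flat(X)$ in the introduction make sense for any abelian variety $X/k$. Let $\fd$ be the Lie algebra of the derived group $\bM^\der$. Write $J=J_z+J_d$, with $J_z$ in the center of $\Lie(\bM)_\R$ and $J_d\in\fd_\R$.

The element $J_z$ commutes with $\bM$ and with $\End^0(X_\C)$, so it lies in $Z\otimes\R$. Hence it is a scalar on each eigenspace of $Z$ in $V_\C$, while $J_d$ has trace zero there. Suppose that the Hodge types $(-1,0)$ and $(0,-1)$ have multiplicities $p$ and $q$ in such an eigenspace. Then $J_d$ acts on the corresponding two subspaces as
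\begin{equation}\label{eq:Jd}
\frac{2q}{p+q}\,i\qquad\text{and}\qquad-\frac{2p}{p+q}\,i .
\end{equation}
The eigenspace belongs to a definite summand exactly when $pq=0$, that is, when $J_d$ vanishes on it. Thus $J^\flat$ acts as $i$, $0$ or $-i$ on an eigenvector of $J_d$, according as the eigenvalue of $J_d/i$ is positive, zero or negative. In particular, $J^\flat$ is a polynomial in $J_d$ with the same kernel.

\begin{proposition}\label{prop:flat}
The commutant of $\bM^\der$ in $\End_\Q(V)$ is $\End^\flat(X)$.
\end{proposition}

\begin{proof}
An endomorphism commuting with $\bM^\der$ commutes with $J_d$, hence with $J^\flat$. Conversely, the Lie algebra $\Lie(\bM)_\C$ is generated by the scalars and the $\Aut(\C)$-conjugates of $J$. So $\fd_\C$ is spanned by iterated brackets of two or more of these conjugates. The difference $J-J^\flat$ lies in $Z\otimes\R$, and $Z\otimes\C$ is commutative and commutes with $\bM$. Therefore the brackets do not change if $J$ is replaced by $J^\flat$. A rational endomorphism that commutes with $J^\flat$ commutes with all its conjugates, hence with $\fd$.
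\end{proof}

We obtain a form of Faltings' theorem over the maximal abelian extension $k^\ab$ of $k$.

\begin{theorem}\label{thm:ab}
If all endomorphisms of $X_\kbar$ are defined over $k$, then for every $\ell$
$$
\End_{\Gal(\kbar/k^\ab)}(V_\ell(X))=\End^\flat(X)\otimes\Q_\ell.
$$
\end{theorem}

\begin{proof}
Write $V_\Qbar$ as a direct sum of constituents $W_j$. Since $\bG$ and $\bM$ have the same commutant, each $W_j$ is irreducible under $\bM$, hence under $\bM^\der$. So $\Hom_{\bM^\der}(W_j,W_h)$ has dimension at most $1$, and it is $\bG$-stable because $\bM^\der$ is normal in $\bG$. Thus $G_k$ acts on it through its abelianization. By Proposition~\ref{prop:flat}, this gives the inclusion $\supseteq$.

Conversely, $\Hom(W_{j,\iota},W_{h,\iota})$ is a semisimple $G_k$-module, as we are in characteristic zero. Its subspace of $\Gal(\kbar/k^\ab)$-invariants is therefore spanned by eigenvectors of $G_k$. Each of them is an isomorphism $W_{j,\iota}\otimes\eta\to W_{h,\iota}$ for some $\eta$. By Theorem~\ref{thm:twist} it is an eigenvector of $\bG$, so it is fixed by $\bM^\der$.
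\end{proof}

\section{Nebentypes}\label{section:nebentypes}

We return to the simple variety $A$ and prove parts i) and ii) of the Main Theorem. The algebra $\cC=\End_D(V)$ is central simple of degree $n$ over $H$, and it is Brauer equivalent to $D^{\mathrm{op}}$. Let $W$ be a constituent contained in $eV_\Qbar=V\otimes_H\Qbar$. Then $eV_\Qbar\simeq W^{\oplus t}$ and $\End(W)=\cC\otimes_H\Qbar$, and $W_\iota$ is the module of the introduction. The polarization identifies $e'V_\Qbar$ with $(eV_\Qbar)^\vee\otimes\chi$, so $W^\vee\otimes\chi$ is also isomorphic to a constituent.

\begin{definition}
A \emph{nebentype} of $A$ is a character $\varepsilon$ of $\bG_\Qbar$ with $W\simeq W^\vee\otimes\varepsilon\chi$. We write $\cN(A)$ for the set of nebentypes.
\end{definition}

By Schur's lemma, a nebentype $\varepsilon$ determines a non-degenerate form $\psi_\varepsilon$ on $W$ with similitude character $\varepsilon\chi$, unique up to a scalar. Its transpose has the same character, so it equals $\sgn(\varepsilon)\psi_\varepsilon$ for a sign $\sgn(\varepsilon)$. Eigenvectors for distinct characters are linearly independent, so $\#\cN(A)\le n^2$.

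\begin{proposition}\label{prop:pairings}
Every nebentype is Hecke, and for each $\iota$ the map $\varepsilon\mapsto\varepsilon_\iota$ is injective on $\cN(A)$. The nonzero $G_k$-equivariant pairings on $W_\iota$, for all possible similitude characters, are exactly the nonzero multiples of the $\psi_\varepsilon$.
\end{proposition}

\begin{proof}
Since $W_\iota$ is irreducible, a nonzero equivariant pairing with values in $\Qlbar(\eta\chi_\ell)$ amounts to an isomorphism $(W^\vee\otimes\chi)_\iota\otimes\eta\to W_\iota$. Apply Theorem~\ref{thm:twist} with $W_1=W$ and $W_2=W^\vee\otimes\chi$. It shows that $\eta=\varepsilon_\iota$ for a unique nebentype $\varepsilon$, that $\varepsilon$ is Hecke, and that the pairing is a multiple of $\psi_\varepsilon$. Every nebentype arises in this way, from its own form $\psi_\varepsilon$.
\end{proof}

We identify a nebentype with its Hecke character, and let $H(\varepsilon)$ be the field generated over $H$ by its values. The next result completes the proof of part i).

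\begin{proposition}\label{prop:rational}
The group $\Gal(\Qbar/H)$ permutes $\cN(A)$. For $\varepsilon\in\cN(A)$ there is an $H(\varepsilon)$-linear involution $\dagger$ on $\cC\otimes_HH(\varepsilon)$ with
$$
\varrho_\iota(s)^\dagger\varrho_\iota(s)=\varepsilon_\iota(s)\chi_\ell(s)\qquad\text{for all $\iota$ and all $s\in G_k$}.
$$
It is orthogonal if $\sgn(\varepsilon)=1$ and symplectic if $\sgn(\varepsilon)=-1$. If $H(\varepsilon)=H$ and $D$ splits at $\lambda$, then a multiple of $\psi_\varepsilon$ is defined on $W_\lambda(A)$.
\end{proposition}

\begin{proof}
The map $\bG(\Qbar)\to(\cC\otimes_H\Qbar)^\times$ is $\Gal(\Qbar/H)$-equivariant, so this group permutes the nebentypes. We have $(\gamma\varepsilon)_\iota=\varepsilon_{\iota\gamma}$, so the action is the usual one on Hecke characters. By the injectivity in Proposition~\ref{prop:pairings}, the character $\varepsilon$ of $\bG_\Qbar$ is fixed by $\Gal(\Qbar/H(\varepsilon))$.

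The adjoint involution $\dagger$ of $\psi_\varepsilon$ on $\cC\otimes_H\Qbar$ satisfies $g^\dagger=\varepsilon(g)\chi(g)g^{-1}$ for $g\in\bG(\Qbar)$. This characterizes it, because these elements span $\End(W)$. Hence $\dagger$ commutes with $\Gal(\Qbar/H(\varepsilon))$ and descends. Under the last hypotheses, $\cC\otimes_HH_\lambda=\End(W_\lambda(A))$. An $H_\lambda$-linear involution of this algebra is adjoint to a bilinear form on $W_\lambda(A)$, and that form is proportional to $\psi_\varepsilon$.
\end{proof}

For $W_2=W^\vee\otimes\chi$ we have $p_{W_2}=n-p_W$. Theorem~\ref{thm:twist} iii) thus gives the following statement, which contains the first assertion of part ii).

\begin{proposition}\label{prop:signature}
Suppose that $\cN(A)\ne\emptyset$. Then $p_W$ takes values in $\{0,n/2,n\}$. If $p_W$ is identically $n/2$, all nebentypes have finite order, and otherwise none has. The first case holds if $k$ contains no CM field.\qed
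\end{proposition}

\begin{proof}[Proof of the rest of part ii)]
The rule $b_x(v,w)=\langle xv,w\rangle$ identifies $e'\End(V_\Qbar)e$ with the space of bilinear forms on $eV_\Qbar\simeq W^{\oplus t}$. Since $\langle xw,v\rangle=-\langle x'v,w\rangle$, the transpose of $b_x$ is $-b_{x'}$. Extend scalars by some $\iota$, and let $\varepsilon$ be a character of $G_k$ of finite order. Then $b_x$ has similitude character $\varepsilon_\iota\chi_\ell$ if and only if
$$
\varrho_\ell(s)\,x\,\varrho_\ell(s)^{-1}=\varepsilon_\iota(s)^{-1}x\qquad\text{for all }s\in G_k.
$$
By Theorem~\ref{thm:faltings} such an $x$ lies in $R_\iota$, and the condition reads ${}^sx=\varepsilon_\iota(s)^{-1}x$. So a nebentype of finite order factors through $\Gal(K/k)$. For any character $\varepsilon$ of $\Gal(K/k)$, the projector onto the space of these $x$ is $[K:k]^{-1}\sum_s\varepsilon(s)s$. The left-hand side of the formula in ii) is therefore $1/t$ times the trace of transposition on the space of forms on $W_\iota^{\oplus t}$ with character $\varepsilon_\iota\chi_\ell$.

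This space is zero if $\varepsilon\notin\cN(A)$. Otherwise it is the tensor product of $\psi_\varepsilon$ with the space of $t\times t$ matrices, and transposition has trace $\sgn(\varepsilon)\,t$ on it.
\end{proof}

\section{Symplectic and orthogonal representations}\label{section:sign}

In this section $A$ is genuinely of $\GL_n$-type, and we prove part iii). For $\sigma:H\to\Qbar$, let $W_\sigma$ be a constituent in the $\sigma$-eigenspace of $V_\Qbar$. The $W_\sigma$ are the Galois conjugates of $W$. By \cite[Lemma~6.1]{FFG24}, $W_\iota$ is irreducible under every open subgroup of $G_k$. Hence each $W_\sigma$ is irreducible under $\bM$, and so under $\bM^\der$.

\begin{lemma}\label{lemma:centers}
We have $F^\flat\subseteq F\subseteq H$. The modules $W_\sigma$ and $W_{\sigma'}$ are isomorphic under $\bM^\der$ (resp.\ $\bM$) if and only if $\sigma$ and $\sigma'$ agree on $F^\flat$ (resp.\ $F$).
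\end{lemma}

\begin{proof}
The algebras $F^\flat$, $F$ and $H$ are the centers of the commutants of $\bM^\der$, $\bM$ and $\bG$. After tensoring with $\Qbar$, they are spanned by the isotypic projectors of these three groups on $V_\Qbar$. Since the $W_\sigma$ are irreducible under all three, each of these isotypic decompositions is refined by the next. Both assertions follow.
\end{proof}

In particular $F^\flat$ is a field, totally real or CM, and $\End^\flat(A)$ is central simple over it.

\begin{proposition}\label{prop:existence}
The set $\cN(A)$ is nonempty if and only if $F^\flat$ is totally real. It then has a single element $\varepsilon$, which takes values in $H$. This element has finite order if and only if $F$ is totally real.
\end{proposition}

\begin{proof}
The space of $\bM^\der$-invariant bilinear forms on $W$ has dimension at most~$1$. It contains every $\psi_\varepsilon$, because characters of $\bG$ are trivial on $\bM^\der$. It is also $\bG$-stable. So $\cN(A)$ has one element if this space is nonzero, and is empty otherwise.

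Write $W=W_\sigma$. Then $W^\vee\otimes\chi\simeq W_{\bar\sigma}$. By Lemma~\ref{lemma:centers}, the space is nonzero if and only if $\sigma=\bar\sigma$ on $F^\flat$, that is, if and only if $F^\flat$ is totally real. Being unique, $\varepsilon$ is fixed by $\Gal(\Qbar/H)$, by Proposition~\ref{prop:rational}. By Theorem~\ref{thm:twist}, $\varepsilon$ has finite order if and only if it is trivial on $\bM$. By the uniqueness of the $\bM^\der$-invariant form, this happens if and only if $W_\sigma\simeq W_{\bar\sigma}$ under $\bM$, that is, if and only if $F$ is totally real.
\end{proof}

\begin{theorem}\label{thm:sign}
Suppose that $\cN(A)=\{\varepsilon\}$, and let $v$ be a real place of $F^\flat$. Then $\sgn(\varepsilon)=\kappa_v$ if $v$ is definite, and $\sgn(\varepsilon)=-\kappa_v$ if $v$ is indefinite.
\end{theorem}

\begin{proof}
Choose $\sigma$ extending $v$, and put $N=W_\sigma\otimes\C\subset V_\C$. As $W_\sigma$ is Galois conjugate to $W$, a nonzero $\fd$-invariant bilinear form on $N$ has sign $\sgn(\varepsilon)$.

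The real representation $V\otimes_{F^\flat,v}\R$ of $\fd_\R$ has commutant $\End^\flat(A)\otimes_{F^\flat,v}\R$, and its complexification is a multiple of $N$. So $N$ is of real type if $\kappa_v=1$ and of quaternionic type if $\kappa_v=-1$. That is, there is an antilinear map $j:N\to N$ that commutes with $\fd_\R$ and satisfies $j^2=\kappa_v$.

The hermitian form $h(x,y)=i\langle x,\bar y\rangle$ on $N$ is $\fd_\R$-invariant. By the Riemann relations, $N^{-1,0}$ and $N^{0,-1}$ are orthogonal for $h$, and $h$ is definite on them, with opposite signs. Thus $\psi(x,y)=h(x,jy)$ is a nonzero invariant bilinear form. The relation $\psi(jx,x)=\sgn(\varepsilon)\psi(x,jx)$ reads
\begin{equation}\label{eq:hj}
h(jx,jx)=\sgn(\varepsilon)\,\kappa_v\,h(x,x).
\end{equation}
If $v$ is definite, then $J_d$ vanishes on $N$, so $J$ is a scalar on $N$ and $h$ is definite. Then \eqref{eq:hj} gives $\sgn(\varepsilon)\kappa_v=1$.

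If $v$ is indefinite, then by \eqref{eq:Jd} the spaces $N^{-1,0}$ and $N^{0,-1}$ are the eigenspaces of $J_d$, for a positive and a negative multiple of $i$. Since $j$ is antilinear and commutes with $J_d$, it exchanges them. Taking $x\in N^{-1,0}$ in \eqref{eq:hj} gives $\sgn(\varepsilon)\kappa_v=-1$.
\end{proof}

This proves part iii). The field $F^\flat$ can also be read from Frobenius elements. For any simple $A$ and any prime $\p$ of good reduction not above $\ell$, the characteristic polynomial of $\varrho_\iota(\Frob_\p)$ is the image under $\iota$ of a polynomial over $H$ that does not depend on $\iota$ \cite[Thm.~2.1.2]{Rib76}. Let $a_\p$ and $\delta_\p$ in $H$ be the corresponding trace and determinant.

\begin{proposition}
The elements $a_\p^n/\delta_\p$ generate $F^\flat$. Hence $\varrho_\iota$ is symplectic or orthogonal if and only if they are all real.
\end{proposition}

\begin{proof}
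Let $\sigma,\sigma':H\to\Qbar$. If they agree on $F^\flat$, then $\Hom_{\bM^\der}(W_{\sigma'},W_\sigma)$ is a $\bG$-stable line. So $W_\sigma$ is a twist of $W_{\sigma'}$ by a character, and $\sigma,\sigma'$ agree on all $a_\p^n/\delta_\p$.

Conversely, suppose that they agree on these elements. By the Chebotaryov density theorem, $W_{\sigma,\iota}$ and $W_{\sigma',\iota}$ give the same function $\Tr^n/\det$ on the Zariski closure of $\varrho_\ell(G_k)$. Let $\mathbf S$ be the derived group of its identity component. On the irreducible variety $\mathbf S$ the two traces have the same $n$th power and the same value $n$ at the identity, so they are equal. Both modules are irreducible under $\mathbf S$, so the $\mathbf S$-homomorphisms between them form a $G_k$-stable line. By Theorem~\ref{thm:twist}, $W_\sigma\simeq W_{\sigma'}$ under $\bM^\der$, and $\sigma=\sigma'$ on $F^\flat$ by Lemma~\ref{lemma:centers}.
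\end{proof}

\section{Residual representations}\label{section:residual}

Let $A$ again be any simple abelian variety over $k$. We prove part iv). A bar denotes reduction to $\Flbar$, and $\overline W_\iota$ is the reduction of a $G_k$-stable lattice in $W_\iota$.

\begin{lemma}\label{lemma:reduction}
For $\ell$ large, $\overline W_\iota$ is irreducible and the characters $\overline{\varepsilon_\iota\chi_\ell}$, for $\varepsilon\in\cN(A)$, are distinct. Each is the similitude character of a non-degenerate pairing on $\overline W_\iota$ of sign $\sgn(\varepsilon)$, unique up to a scalar.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:faltings}, $A[\ell]\otimes\Flbar$ is semisimple with a commutant of dimension $t^2[H:\Q]$. It is then the direct sum, over $\sigma:H\to\Qbar$, of $t$ copies of the semisimplified reduction of $W_{\sigma,\iota}$. If one of these reductions were reducible, the commutant would be larger.

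A quotient of two nebentypes is a self-twist of $W$, so its order divides $n$. The reductions are therefore distinct if $\ell\nmid n$. Finally, scale $\psi_\varepsilon$ so that it is integral on the lattice, with nonzero reduction. By irreducibility the reduction is non-degenerate and unique up to a scalar.
\end{proof}

The converse follows the method of \cite[\S3]{Ser72}.

\begin{proposition}
For $\ell$ large and every $\iota$, any character $\omega:G_k\to\Flbar^\times$ with $\overline W_\iota\simeq\overline W_\iota^\vee\otimes\omega$ equals $\overline{\varepsilon_\iota\chi_\ell}$ for some $\varepsilon\in\cN(A)$.
\end{proposition}

\begin{proof}
Suppose that there are counterexamples $(\iota_\ell,\omega_\ell)$ for $\ell$ in an infinite set $\mathcal L$. Let $S$ be the set of primes of bad reduction of $A$. We may assume that each $\ell\in\mathcal L$ is at least $5$, unramified in $k$, prime to $S$, and large enough for Lemma~\ref{lemma:reduction}. The character $\omega_\ell$ is a quotient of $\overline W_{\iota_\ell}^{\otimes2}$, so it is unramified outside $S$ and $\ell$.

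Let $L/k$ be a finite Galois extension over which $A$ is semistable. Inertia groups of $L$ away from $\ell$ act unipotently on $\overline W_{\iota_\ell}$, so $\omega_\ell^{[L:k]}$ is unramified at $S$. The $[L:k]$th powers are open in the local unit groups. Hence the conductor of $\omega_\ell$ away from $\ell$ divides a modulus $\fm$, supported on $S$ and the real places, that does not depend on $\ell$.

Let $v\mid\ell$ have residue degree $f$. By Raynaud \cite[Cor.~3.4.4]{Ray74}, the characters of the inertia group $I_v$ occurring in $A[\ell]\otimes\Flbar$ are products of the fundamental characters of some level, with exponents $0$ or $1$. So $\omega_\ell|_{I_v}$ is a product of the fundamental characters of a level divisible by $f$, with exponents in $\{0,1,2\}$. As $\ell\ge5$, these exponents are unique. Since $\omega_\ell|_{I_v}$ extends to the decomposition group, it equals its $\ell^f$th power. The exponents therefore have period $f$, and we may take the level to be $f$.

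View $\omega_\ell$ as a character of the ideals prime to $\fm\ell$. By class field theory (see \cite[\S1.5]{Ser72}), there are integers $a_\tau$ with $|a_\tau|\le2$, indexed by the embeddings $\tau:k\to\Qbar$, such that
\begin{equation}\label{eq:ray}
\omega_\ell((x))=\overline{\iota_\ell\big(\textstyle\prod_\tau\tau(x)^{a_\tau}\big)}\qquad\text{for $x\equiv1\bmod\fm$ prime to $\ell$}.
\end{equation}
Shrinking $\mathcal L$, we may assume that the $a_\tau$ do not depend on $\ell$. If $x\equiv1\bmod\fm$ is a unit, then $\prod_\tau\tau(x)^{a_\tau}$ is congruent to $1$ modulo primes above infinitely many $\ell$, so it equals $1$. Hence there are Hecke characters of modulus $\fm$ with exponents $a_\tau$. They are finite in number, and they form a torsor under the characters of the ray class group. By \eqref{eq:ray}, each $\omega_\ell$ is the reduction of one of them, since $\Flbar^\times$-valued characters of a finite group lift. Shrinking $\mathcal L$ again, we find a single $\xi$ with $\omega_\ell=\overline{\xi_{\iota_\ell}}$ for all $\ell\in\mathcal L$.

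For $\p\notin S$, let $a_\p,a_\p^\vee\in H$ be the traces of $\Frob_\p$ on $W_\iota$ and $W_\iota^\vee$. Then $a_\p\equiv\xi(\p)a_\p^\vee$ modulo primes above infinitely many $\ell$, so $a_\p=\xi(\p)a_\p^\vee$. By the Chebotaryov density theorem, $W_\iota\simeq W_\iota^\vee\otimes\xi_\iota$ for every $\iota$. Proposition~\ref{prop:pairings}, applied to $\iota_\ell$, shows that $\omega_\ell$ is the reduction of some $\varepsilon_{\iota_\ell}\chi_\ell$. This is a contradiction.
\end{proof}

The proof of the Main Theorem is now complete.

\section{Examples}\label{section:examples}

We first show that the case in which $F^\flat$ is totally real but $F$ is not occurs in every degree where it can.

\begin{proposition}
Let $d\in\{\pm1\}$ and $n>1$. There is an abelian variety over a number field, genuinely of $\GL_n$-type, with a nebentype of infinite order and sign $d$, if and only if $n$ is even and $(n,d)\ne(2,1)$. It can be taken geometrically simple of dimension $3n$, with a sextic CM field as its geometric endomorphism algebra.
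\end{proposition}

\begin{proof}
Suppose that such a variety exists. If $n$ is odd, Proposition~\ref{prop:signature} shows that $J\in H\otimes\R$, so $\bM^\der$ is trivial. If $(n,d)=(2,1)$, then $\bM^\der$ acts on $W$ through $\mathrm{SO}_2$, hence trivially. Both conclusions contradict the irreducibility of $W$ under $\bM^\der$.

Now let $n=2m$ with $(n,d)\neq(2,1)$. Take a totally real cubic field $F_0$ with real places $v_1,v_2,v_3$, and put $F=F_0(\sqrt{-1})$. Choose $a,b\in F_0$ with signs $(-,-,+)$ and $(+,-,+)$ at these places. Set $b_1=\dots=b_{m-1}=1$ and $b_m=b$. On $V=F^n$, with coordinates $(x_r,y_r)_{r\le m}$, consider the hermitian and bilinear forms
$$
h=\sum_rb_r\big(x_r\overline{x_r'}+a\,y_r\overline{y_r'}\big),\qquad\psi=\sum_rb_r\big(x_ry_r'+d\,y_rx_r'\big).
$$
The antilinear map $j(x,y)=(\bar y,d\bar x/a)$ satisfies
$$
\psi(u,w)=h(u,jw),\qquad j^2=d/a,\qquad\psi(ju,jw)=\overline{\psi(u,w)}/a.
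$$
So conjugation by $j$ is an antilinear involution of the symplectic or orthogonal Lie algebra $\mathfrak g$ of $\psi$. Its fixed points form the $F_0$-algebra $\fs$ of elements that are skew for both $h$ and $\psi$, and $\fs\otimes_{F_0}F=\mathfrak g$.

Define a complex structure $J_0=J_1+J_2+J_3$ on $V_\R$ as follows. The operator $J_\nu$ is supported on the summand at $v_\nu$, and there it multiplies each standard basis vector $w$ by $\pm\sqrt{-1}$, with the sign of $v_\nu(h(w,w))$. Thus $J_3$ is the scalar $\sqrt{-1}$, while $J_1$ and $J_2$ are the matrices
\begin{equation}\label{eq:J12}
\sqrt{-1}\operatorname{diag}(1,-1,\dots,1,-1,1,-1),\qquad\sqrt{-1}\operatorname{diag}(1,-1,\dots,1,-1,-1,1).
\end{equation}
Both $J_1$ and $J_2$ lie in $\fs_\R=\fs\otimes_\Q\R$. Let $S$ be the connected subgroup of $\GL(V_\R)$ with Lie algebra $\fs_\R$. For $g\in S$, the form $\Tr_{F/\Q}(\sqrt{-1}\,h)$ polarizes $gJ_0g^{-1}$. We get a complex abelian variety $X_g$ of dimension $3n$ with an action of $F$.

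For $\varphi\in\End_\Q(V)$, the set of $g$ such that $\varphi$ commutes with $gJ_0g^{-1}$ is closed and real analytic, so it is $S$ or nowhere dense. By Baire's theorem we may fix $g$ such that $B=\End^0(X_g)$ commutes with all $S$-conjugates of $J_0$. We claim that $B=F$.

The differences between these conjugates and $J_0$ span an ideal of $\fs_\R$. Modulo this ideal $J_1+J_2$ is central, hence zero, as $\fs_\R$ is semisimple. Let $\mathfrak a$ be the largest ideal of the $\Q$-Lie algebra $\fs$ that commutes with $B$. It is defined by linear conditions over $\Q$, so $J_1+J_2\in\mathfrak a_\R$. Since $\mathfrak a=[\fs,\mathfrak a]$, it is an $F_0$-subspace, and $\mathfrak a\otimes_{F_0}F$ is an ideal of $\mathfrak g$ containing both matrices \eqref{eq:J12}. Either $\mathfrak g$ is simple, or it is $\mathfrak{so}_4$ and these matrices lie in different simple factors. In both cases $\mathfrak a=\fs$.

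It follows that $B$ also commutes with $J_3\in F\otimes\R$. The element $J_3$ takes the value $i$ at exactly one complex embedding of $F$, so it does not lie in $F'\otimes\R$ for any proper subfield $F'$. Hence $B$ commutes with $F$, and so with $\mathfrak g$. As $\mathfrak g$ acts absolutely irreducibly, $B=F$.

For $(\alpha,\beta)\in\R^2$ nonzero, $\alpha+\beta\,gJ_0g^{-1}$ is an $F\otimes\R$-linear similitude of $\psi$. So the Mumford--Tate group of $X_g$ consists of $F$-linear similitudes of $\psi$. Fix $\ell$. By Theorem~\ref{thm:deligne}, $X_g$ and its endomorphisms have a model over a finitely generated field whose $\ell$-adic image lies in this group. By Serre's specialization theorem (\cite{Ser81}, \cite[\S1]{Noo95}), this model has a specialization $A$ over a number field with the same $\ell$-adic image. Theorem~\ref{thm:faltings} gives $\End^0(A)=\End^0(A_\kbar)=F$, so $A$ is genuinely of $\GL_n$-type. Its representations above $\ell$ preserve $\psi$ up to scalars. By the Main Theorem, $A$ has a nebentype of sign $d$, which has infinite order because $F$ is not totally real.
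\end{proof}

Finally, outside the genuine case the Albert type of the geometric factors decides neither the existence nor the sign of a pairing. This is why part ii) involves the Galois action on the endomorphisms.

\begin{example}
Let $E_0/k$ be an elliptic curve without potential complex multiplication, let $L/k$ be a finite Galois extension, and let $\theta$ be an irreducible representation of $\Gal(L/k)$. The restriction of scalars of $E_{0,L}$ has a simple factor $A$ with $W_\iota\simeq V_\ell(E_0)\otimes\theta$. Over $\kbar$, this $A$ is a power of a curve of Albert type~I. Taking determinants shows that its nebentypes have finite order. Since $V_\ell(E_0)$ is absolutely irreducible under open subgroups, the equivariant pairings on $W_\iota$ are the products of the Weil pairing with the equivariant pairings on $\theta$.

If $\Gal(L/k)=\mathrm{PSL}_2(\mathbb F_7)$ and $\dim\theta=3$, then $\cN(A)$ is empty. If $\Gal(L/k)$ is the quaternion group of order $8$ and $\dim\theta=2$, then $A$ has four nebentypes. The trivial one has sign $1$, and the other three have sign $-1$.
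\end{example}

\end{document}
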